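\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}

\title[Persistence in weighted spaces for fractional KdV]
{A short proof of persistence in weighted spaces for the fractional Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional KdV equation, Burgers--Hilbert equation, weighted Sobolev spaces, finite differences}

\begin{document}

\begin{abstract}
Ria\~no proved that the fractional Korteweg--de Vries equation with dispersion
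$-1\le\alpha<1$, $\alpha\neq0$, is locally well-posed in Sobolev spaces with a
polynomial weight of order $r<3/2+\alpha$, and of order $r<5/2+\alpha$ for data of
mean zero. We give a short, elementary proof of this theorem, including its endpoint
cases. The weight is built from trigonometric polynomials, so that its commutator
with the dispersion is computed by the Leibniz rule for finite differences. A single
energy estimate then covers all dispersions and all decay rates, and it also gives
continuous dependence on the data.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the spatial decay of real solutions of the initial value problem
(IVP) for the fractional Korteweg--de Vries equation,
\begin{equation}\label{fkdv}
\left\{\begin{aligned}
&\partial_tu-\partial_xD^\alpha u+u\partial_xu=0,\qquad x,t\in\R,\quad
 \alpha\in[-1,1)\setminus\{0\},\\
&u(x,0)=u_0(x).
\end{aligned}\right.
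\end{equation}
Here $D^\beta$ is the Fourier multiplier with symbol $|\xi|^\beta$. The Hilbert
transform $\Hi$ has symbol $-i\sign(\xi)$, so $\alpha=-1$ gives the Burgers--Hilbert
equation $\partial_tu+\Hi u+u\partial_xu=0$. The values $\alpha=1$ and $\alpha=2$
would give the Benjamin--Ono and Korteweg--de Vries equations.

Weighted energy estimates for the Korteweg--de Vries equation go back to Kato
\cite{Kato83}. When the symbol $\xi|\xi|^\alpha$ is not smooth at the origin, only a
limited amount of decay survives under the flow. This was studied by I\'orio
\cite{Iorio} and Fonseca and Ponce \cite{FP} for $\alpha=1$, by Fonseca, Linares and
Ponce \cite{FLP} for $1<\alpha<2$, and by Ria\~no \cite{R} for the range in
\eqref{fkdv}.

As in \cite{R}, the starting point is the local theory without weights. Put
$s_\alpha=3/2$ if $\alpha<0$ and $s_\alpha=3/2-3\alpha/8$ if $\alpha>0$. In both
cases $s_\alpha>1$.

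\begin{thmx}\label{thmA}
Let $s>s_\alpha$. Each $u_0\in H^s(\R)$ generates a unique solution
\[
u\in C([0,T];H^s(\R))\cap L^1([0,T];W^{1,\infty}(\R))
\]
of \eqref{fkdv}, where $T=T(\|u_0\|_{H^s})>0$. For each $T'<T$, the data-solution
map is continuous from a neighborhood of $u_0$ in $H^s(\R)$ to $C([0,T'];H^s(\R))$.
\end{thmx}

For $\alpha<0$ this is the classical theory of quasilinear equations (see
\cite{Kato75}). For $\alpha>0$ it is due to Linares, Pilod and Saut
\cite[Theorem 1.4]{LPS}. It is the only result about \eqref{fkdv} that we use. We say
that \eqref{fkdv} is \emph{locally well-posed} (LWP) in a space $X\subset H^s(\R)$ if
Theorem \ref{thmA} holds with $X$ in place of $H^s(\R)$. The spaces of interest, with
their natural norms, are
\begin{align*}
Z_{s,r}&=H^s(\R)\cap L^2(|x|^{2r}\,dx),\\
\dot Z_{s,r}&=\{f\in Z_{s,r}:\widehat f(0)=0\}\qquad(r>1/2),\\
HZ_{s,1/2}&=\{f\in Z_{s,1/2}:|x|^{1/2}\Hi f\in L^2(\R)\}.
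\end{align*}
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{Ria\~no \cite[Theorem 1.1]{R}}]\label{main}
Let $\alpha\in[-1,1)\setminus\{0\}$, $s>s_\alpha$ and $s\ge\alpha r$. The IVP
\eqref{fkdv} is LWP
\begin{itemize}
\item[(i)] in $Z_{s,r}$, if $0<r<3/2+\alpha$;
\item[(ii)] in $HZ_{s,1/2}$, and in $\dot Z_{s,r}$ for $1/2<r<3/2$, if $\alpha=-1$;
\item[(iii)] in $\dot Z_{s,r}$, if $\alpha>-1$ and $3/2+\alpha\le r<5/2+\alpha$.
\end{itemize}
\end{theorem}

The proof in \cite{R} treats four ranges of $\alpha$ separately and raises $r$ in
stages. It relies on fractional Leibniz rules, Stein derivatives, weighted
interpolation, and commutator estimates obtained from the Coifman--Meyer theorem. For
$-1<\alpha\le-1/2$ it also needs a system of auxiliary energy estimates, whose size
grows as $\alpha$ approaches $-1$. Cunha and Ria\~no \cite{CR} later gave an argument
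based on the linear group. It applies to $\alpha>0$ and needs more regularity:
$s>3/2$, and at least $s\ge\alpha r+1$ when $r\ge1$. The recent papers
\cite{FRR,FLMPRR} reach the condition $s\ge\alpha r$ for the dispersion generalized
Benjamin--Ono equation, using pseudo-differential calculus.

None of these tools is needed below. We work in the space
\[
X_{s,r,\rho}=\{f\in Z_{s,r}:D^{-\rho}f\in L^2(\R)\},\qquad
\|f\|_X=\|f\|_{H^s}+\|\jb{x}^rf\|_{L^2}+\|D^{-\rho}f\|_{L^2},
\]
and prove one statement that contains all the cases.

\begin{theorem}\label{unified}
Let $\alpha\in[-1,1)\setminus\{0\}$, $s>s_\alpha$ and $s\ge\alpha r$. If
$0<\rho<3/2$ and $0<r\le\rho+1+\alpha$, then the IVP \eqref{fkdv} is LWP in
$X_{s,r,\rho}$.
\end{theorem}

By Hardy's inequality, the three kinds of spaces in Theorem \ref{main} are the spaces
$X_{s,r,\rho}$ with $\rho<1/2$, $\rho=1/2$ and $\rho>1/2$. To prove Theorem
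\ref{unified} we replace the weight $\jb{x}^{2r}$ by the comparable weight
\[
1+\int_0^1|e^{ihx}-1|^{14}\,\frac{dh}{h^{1+2r}}.
\]
In the frequency variable, this measures decay by seventh differences. In each term
of the Leibniz rule for a seventh difference, one of the two factors receives at
least four differences, and $4$ exceeds every admissible $r$. If that factor is
$\widehat u$, we recover the weighted norm. If it is the symbol $\xi|\xi|^\alpha$, a
scaling computation gives $\|D^{-\rho}u\|_{L^2}$. No intermediate terms remain, so
neither interpolation nor induction on $r$ is required.

\begin{remark}
\begin{itemize}
\item[(a)] Several ingredients have precedents. Energy estimates with truncated
weights are the method of \cite{FP,FLP,R}. First differences in frequency, in the
form of Stein's derivative, were applied to persistence problems by Nahas and Ponce
\cite{NP}. Higher differences are classical in the theory of Besov spaces
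\cite{Triebel}, and splitting their Leibniz rule in the middle is a standard way to
estimate products there. Norms of negative order occur as auxiliary quantities in
\cite[Section 3]{R}. Cunha, Ria\~no and Pastor \cite{CRP} use such norms in place of
the zero mean condition when $-3/2<\alpha<-1$. Lemma \ref{hardy} is classical
\cite{SW,LM}, and the way we compare two solutions is the usual weak-strong stability
argument. The contribution of this note is the choice of weight, the commutator bound
of Lemma \ref{comm}, and the resulting reduction to one estimate.

\item[(b)] The persistence property does not need the bound
$\partial_xu\in L^1([0,T];L^\infty)$ used in \cite{R}. By Proposition \ref{diff}, it
holds for every solution in $C([0,T];H^s(\R))$ with $s\ge\max\{1,\alpha r\}$. In that
range it therefore applies to the solutions of Molinet, Pilod and Vento \cite{MPV};
compare \cite[Remark 1.2]{R}.

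\item[(c)] The unique continuation principles of \cite{R}, which concern the
optimality of the decay rates, are separate results and are not treated here.
\end{itemize}
\end{remark}

Section \ref{prelim} contains three elementary lemmas. Theorem \ref{unified} is
proved in Section \ref{secunified}, and Theorem \ref{main} is deduced from it in
Section \ref{secmain}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R)$.
The same bracket denotes the pairing of $H^{-1}$ with $H^1$ and its counterpart in
the frequency variable. We set $\jb{x}=(1+x^2)^{1/2}$ and
$\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. The symbol of
$\partial_xD^\alpha$ is $i\omega$, where
\[
\omega(\xi)=\sign(\xi)|\xi|^{1+\alpha}.
\]
Until the end of Section \ref{secunified} we fix parameters satisfying
\begin{equation}\label{param}
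-1\le\alpha<1,\qquad 0<\rho<3/2,\qquad 0<r\le\rho+1+\alpha,\qquad
s\ge\max\{1,\alpha r\}.
\end{equation}
In particular $r\le\rho+1+\alpha<4$. The constants implicit in $\lesssim$ and $\sim$
depend only on these parameters. Finally, let
\[
\delta_hg(\xi)=g(\xi+h)-g(\xi),\qquad d\mu(h)=h^{-1-2r}\,dh .
\]
Note that $\delta_h\widehat f$ is the Fourier transform of $(e^{-ihx}-1)f$.

\subsection{Leibniz rule and a commutator estimate}
The next lemma is the heart of the proof. We write
$[\delta_h^7,\omega]g=\delta_h^7(\omega g)-\omega\,\delta_h^7g$.

\begin{lemma}\label{comm}
For $g\in L^2(\R)$ and $0<\ep<1$,
\[
\int_\ep^1\big\|[\delta_h^7,\omega]g\big\|^2\,d\mu(h)\lesssim
\int_\ep^1\|\delta_h^4g\|^2\,d\mu(h)+\|\jb{\xi}^sg\|^2+\||\xi|^{-\rho}g\|^2 .
\]
\end{lemma}

\begin{proof}
Let $0<h\le1$. Iterating
$\delta_h(\omega g)=\omega\,\delta_hg+(\delta_h\omega)\,g(\cdot+h)$ gives
\begin{equation}\label{leibniz}
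[\delta_h^7,\omega]g(\xi)=\sum_{j=1}^7\binom7j\,(\delta_h^j\omega)(\xi)\,
(\delta_h^{7-j}g)(\xi+jh).
\end{equation}
For $1\le j\le7$ we have
\[
|\delta_h^j\omega(\xi)|\lesssim h^j(|\xi|+h)^{1+\alpha-j}.
\]
Indeed, if $|\xi|>14h$ this is the mean value theorem. If $|\xi|\le14h$, all the
values of $\omega$ involved are $O(h^{1+\alpha})$, because $1+\alpha\ge0$. The
right-hand side decreases with $j$, so
\begin{align*}
|\delta_h^j\omega(\xi)|&\lesssim p_h(\xi)&&(4\le j\le7),\\
|\delta_h^j\omega(\xi)|&\lesssim h(|\xi|+h)^\alpha\lesssim1+q_h(\xi)&&(1\le j\le3),
\end{align*}
where
\[
p_h(\xi)=h^4(|\xi|+h)^{\alpha-3},\qquad
q_h(\xi)=\min\big\{h\jb{\xi}^\alpha,\,(h\jb{\xi}^\alpha)^4\big\}.
\]
(The bound by $1+q_h$ holds because $h(|\xi|+h)^\alpha$ is at most $1$ if
$\alpha\le0$, and is $O(h\jb{\xi}^\alpha)$ if $\alpha>0$.)

The functions $p_h$ and $q_h$ change by bounded factors when $\xi$ is shifted by at
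most $7h$. Also, $\|\delta_h^{7-j}g\|\lesssim\|\delta_h^4g\|$ for $j\le3$. Hence
\eqref{leibniz} yields
\begin{equation}\label{onescale}
\big\|[\delta_h^7,\omega]g\big\|\lesssim\|\delta_h^4g\|+\|p_hg\|+\|q_hg\|.
\end{equation}

It remains to integrate $p_h^2$ and $q_h^2$ in $h$. Since $r\le\rho+1+\alpha$, the
substitution $h=|\xi|y$ gives
\[
\int_0^1p_h(\xi)^2\,d\mu(h)\le
\int_0^\infty\frac{h^{8-2(\rho+1+\alpha)}}{(|\xi|+h)^{6-2\alpha}}\,\frac{dh}h
=c\,|\xi|^{-2\rho}.
\]
The integral converges at $0$ because $\rho+1+\alpha<4$, and at infinity because
$\rho>0$. Next, choose $\sigma\in(1,4)$ with $\sigma\ge r$ and $\alpha\sigma\le s$.
If $r>1$, take $\sigma=r$. Otherwise any $\sigma>1$ close to $1$ will do, as
$\alpha<1\le s$. The substitution $y=h\jb{\xi}^\alpha$ gives
\[
\int_0^1q_h(\xi)^2\,d\mu(h)\le\jb{\xi}^{2\alpha\sigma}
\int_0^\infty\frac{\min\{y^2,y^8\}}{y^{2\sigma}}\,\frac{dy}y\lesssim\jb{\xi}^{2s}.
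\]
The lemma follows on squaring \eqref{onescale} and integrating over $[\ep,1]$.
\end{proof}

\subsection{Weighted estimates and negative derivatives}
For $k\in\{4,7\}$ and $0\le\ep\le1/2$, define
\[
W_{k,\ep}(x)=1+\int_\ep^1|e^{ihx}-1|^{2k}\,d\mu(h),\qquad W_\ep=W_{7,\ep}.
\]
As $\ep\downarrow0$, the weights $W_\ep$ increase to $W_0$. For $\ep>0$ they are
smooth and bounded, with bounded derivatives. In that case Plancherel's identity
gives
\begin{equation}\label{planch}
(f_1,W_{k,\ep}f_2)=(\widehat{f_1},\widehat{f_2})
+\int_\ep^1(\delta_h^k\widehat{f_1},\delta_h^k\widehat{f_2})\,d\mu(h)
\end{equation}
for $f_1,f_2\in L^2$, and by density for $f_1\in H^{-1}$, $f_2\in H^1$.

\begin{lemma}\label{weights}
Uniformly in $0\le\ep\le1/2$, and with the convention $1/0=\infty$,
\begin{equation}\label{size}
W_{4,\ep}(x)\sim W_{7,\ep}(x)\sim\min\{\jb{x},1/\ep\}^{2r}.
\end{equation}
Moreover, $|W_\ep'|\lesssim W_\ep$ uniformly in $0<\ep\le1/2$.
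\end{lemma}

\begin{proof}
We have $|e^{ihx}-1|\le2\min\{1,h|x|\}$. Since $0<r<k$,
\[
\int_0^\infty\min\{1,h|x|\}^{2k}\,d\mu(h)=c|x|^{2r},\qquad
\int_\ep^\infty d\mu(h)=c'\ep^{-2r}.
\]
This gives the upper bounds in \eqref{size}. The lower bounds are trivial for
$|x|\le2$. For $|x|>2$, put $a=\max\{1/|x|,\ep\}$, so that $[a,2a]\subset[\ep,1]$ and
$a|x|\ge1$. The mean of $|e^{iy}-1|^{2k}$ over an interval of length at least $1$ is
bounded below by a positive constant. Hence the interval $[a,2a]$ contributes
$\gtrsim a^{-2r}$ to $W_{k,\ep}(x)$, which proves \eqref{size}. Finally,
$\big|\partial_x|e^{ihx}-1|^{14}\big|\lesssim|e^{ihx}-1|^8$ for $h\le1$, so
$|W_\ep'|\lesssim W_{4,\ep}\sim W_\ep$.
\end{proof}

The last lemma serves only to identify the spaces $X_{s,r,\rho}$. It is classical
(see \cite{SW} and \cite[Chapter 1, Section 11]{LM}), but we include the proof.

\begin{lemma}\label{hardy}
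Suppose that $\jb{x}^\rho f\in L^2(\R)$.
\begin{itemize}
\item[(i)] If $0<\rho<1/2$, then $\|D^{-\rho}f\|\lesssim\||x|^\rho f\|$.
\item[(ii)] If $1/2<\rho<3/2$, then $D^{-\rho}f\in L^2(\R)$ if and only if
$\widehat f(0)=0$, and in that case $\|D^{-\rho}f\|\lesssim\||x|^\rho f\|$.
\item[(iii)] If $\rho=1/2$, then
$\||x|^{1/2}f\|+\|D^{-1/2}f\|\sim\||x|^{1/2}f\|+\||x|^{1/2}\Hi f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By density we may take $f$ in the Schwartz class. Then
\[
D^{-\rho}f(x)=c\int|x-z|^{\rho-1}f(z)\,dz=c\int|1-y|^{\rho-1}\,|x|^\rho f(xy)\,dy .
\]
The $L^2_x$-norm of $|x|^\rho f(xy)$ is $|y|^{-\rho-1/2}\||x|^\rho f\|$, and
$|1-y|^{\rho-1}|y|^{-\rho-1/2}$ is integrable. Apply Minkowski's inequality.

(ii) Here $f\in L^1$, so $\widehat f$ is continuous. As $|\xi|^{-\rho}$ is not square
integrable near $0$, the condition $\widehat f(0)=0$ is necessary. If it holds, then
$|\widehat f(\xi)|\lesssim\int\min\{1,|x\xi|\}|f(x)|\,dx$, that is,
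\[
|\xi|^{-\rho}|\widehat f(\xi)|\lesssim\int\min\{1,|y|\}\,|\xi|^{-\rho-1}|f(y/\xi)|\,dy .
\]
The $L^2_\xi$-norm of $|\xi|^{-\rho-1}f(y/\xi)$ is again
$|y|^{-\rho-1/2}\||x|^\rho f\|$, and $\min\{1,|y|\}|y|^{-\rho-1/2}$ is integrable.
Apply Minkowski's inequality once more.

(iii) Let $g=\widehat f$. By Plancherel's identity,
\[
\iint\frac{|g(\xi)-g(\eta)|^2}{|\xi-\eta|^2}\,d\xi\,d\eta
=\int_\R\|\delta_hg\|^2\,\frac{dh}{h^2}=2\pi\||x|^{1/2}f\|^2 .
\]
Add to this the same identity for $\Hi f$. Where $\xi\eta>0$, the two numerators
agree. Where $\xi\eta<0$, their sum is
$|g(\xi)-g(\eta)|^2+|g(\xi)+g(\eta)|^2=2|g(\xi)|^2+2|g(\eta)|^2$. Since
$\int_{\{\eta:\,\xi\eta<0\}}|\xi-\eta|^{-2}\,d\eta=|\xi|^{-1}$, we obtain
\[
2\pi\big(\||x|^{1/2}f\|^2+\||x|^{1/2}\Hi f\|^2\big)
=2\iint_{\xi\eta>0}\frac{|g(\xi)-g(\eta)|^2}{|\xi-\eta|^2}\,d\xi\,d\eta
+4\|D^{-1/2}f\|^2 .
\]
The first term on the right lies between $0$ and $4\pi\||x|^{1/2}f\|^2$, and the
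claim follows.
\end{proof}

\section{Proof of Theorem \ref{unified}}\label{secunified}

Write $X=X_{s,r,\rho}$. Persistence and continuous dependence both come from the
following estimate for the difference of two solutions. Only one of the two is
assumed to be Lipschitz.

\begin{prop}\label{diff}
Assume \eqref{param}. Let $u,\tilde u\in C([0,T];H^s(\R))$ be real solutions of the
equation in \eqref{fkdv}, and suppose that
\[
\sup_{[0,T]}\big(\|u\|_{H^1}+\|\tilde u\|_{H^1}\big)
+\int_0^T\|\partial_xu\|_{L^\infty}\,dt\le M<\infty .
\]
Put $v=\tilde u-u$. If $v(0)\in X$, then $v\in C([0,T];X)$ and
\begin{equation}\label{diffest}
\sup_{[0,T]}\|v\|_X\le K\Big(\|v(0)\|_X+\sup_{[0,T]}\|v\|_{H^s}\Big),
\end{equation}
where $K$ depends only on $M$, $T$ and the parameters in \eqref{param}.
\end{prop}

\begin{proof}
Let $N=\sup_{[0,T]}\|v\|_{H^s}$. The difference satisfies
\begin{equation}\label{veq}
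\partial_tv-\partial_xD^\alpha v=-\tfrac12\partial_x\big((u+\tilde u)v\big)
=-v\partial_xv-\partial_x(uv).
\end{equation}
Since $s\ge1$ and $1+\alpha<2$, we have $v\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$.
This justifies the computations below, with no need to regularize.

\smallskip
\emph{Step 1: the negative derivative.}
The Fourier transform of $(u+\tilde u)v$ is bounded by
$\|u+\tilde u\|\,\|v\|\le MN$. So Duhamel's formula gives, for $t,t'\in[0,T]$ and
almost every $\xi$,
\begin{equation}\label{duhamel}
\big|\widehat v(\xi,t)-e^{i(t-t')\omega(\xi)}\widehat v(\xi,t')\big|
\le MN|t-t'|\,|\xi| .
\end{equation}
Now $|\xi|^{1-\rho}\in L^2(-1,1)$, because $\rho<3/2$. We use \eqref{duhamel} with
$t'=0$ for $|\xi|\le1$, and the bound $|\xi|^{-\rho}\le1$ for $|\xi|>1$, to get
\begin{equation}\label{B}
B:=N+\sup_{[0,T]}\|D^{-\rho}v\|\lesssim\|D^{-\rho}v(0)\|+(1+MT)N .
\end{equation}
As $|\omega|\le1$ on $[-1,1]$, it also follows from \eqref{duhamel} that
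\[
\|D^{-\rho}(v(t)-v(t'))\|\lesssim(B+MN)|t-t'|+\|v(t)-v(t')\| .
\]
Thus $D^{-\rho}v\in C([0,T];L^2)$.

\smallskip
\emph{Step 2: the weighted energy.}
Let $E_\ep(t)=\int W_\ep v^2\,dx$. For $0<\ep\le1/2$, pair \eqref{veq} with
$W_\ep v\in H^1$ and integrate by parts in the nonlinear terms:
\[
\frac12E_\ep'=\underbrace{(\partial_xD^\alpha v,W_\ep v)}_{\mathcal A_1}
+\underbrace{\frac13\int W_\ep'v^3\,dx
+\frac12\int\big(W_\ep'u-W_\ep\partial_xu\big)v^2\,dx}_{\mathcal A_2}.
\]
Since $|W_\ep'|\lesssim W_\ep$ and $H^1\subset L^\infty$, we have
$|\mathcal A_2|\lesssim(M+\|\partial_xu\|_{L^\infty})E_\ep$.

The term $\mathcal A_1$ is real, while $(i\omega\widehat v,\widehat v)$ and
$(i\omega\,\delta_h^7\widehat v,\delta_h^7\widehat v)$ are purely imaginary. Hence
\eqref{planch} gives
\[
\mathcal A_1=\operatorname{Re}\int_\ep^1
\big(i[\delta_h^7,\omega]\widehat v,\;\delta_h^7\widehat v\big)\,d\mu(h).
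\]
By the Cauchy--Schwarz inequality and Lemma \ref{comm}, followed by \eqref{planch}
and \eqref{size},
\[
|\mathcal A_1|\lesssim\int_\ep^1
\big(\|\delta_h^7\widehat v\|^2+\|\delta_h^4\widehat v\|^2\big)\,d\mu(h)+B^2
\lesssim E_\ep+B^2 .
\]
Therefore, uniformly in $\ep$,
\begin{equation}\label{gronwall}
|E_\ep'(t)|\lesssim\big(1+M+\|\partial_xu(t)\|_{L^\infty}\big)E_\ep(t)+B^2 .
\end{equation}
Gronwall's inequality bounds $E_\ep(t)$ by $C(M,T)\,(E_0(0)+B^2)$. Letting
$\ep\downarrow0$, monotone convergence gives the same bound for $E_0(t)$. Since
$W_0\sim\jb{x}^{2r}$, this and \eqref{B} prove \eqref{diffest}.

\smallskip
\emph{Step 3: continuity in time.}
We now know that the right-hand side of \eqref{gronwall} is bounded by an integrable
function of $t$ that does not depend on $\ep$. So the $E_\ep$ are equicontinuous, and
their limit $E_0$ is continuous. The curve $v$ is continuous in $L^2$ and bounded in
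the Hilbert space $L^2(W_0\,dx)$, hence weakly continuous in the latter. Its norm
there is $E_0^{1/2}$, which is continuous. It is therefore strongly continuous in
$L^2(W_0\,dx)$. Together with Step 1, this gives $v\in C([0,T];X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unified}]
The hypotheses imply \eqref{param}, because $s_\alpha>1$. Let $u_0\in X$, and let $u$
be the solution on $[0,T]$ given by Theorem \ref{thmA}. Proposition \ref{diff},
applied to the pair $(0,u)$, shows that $u\in C([0,T];X)$. Uniqueness is inherited
from Theorem \ref{thmA}.

Now let $u_{0,n}\to u_0$ in $X$, and fix $T'<T$. By Theorem \ref{thmA}, the
corresponding solutions $u_n$ are defined on $[0,T']$ for large $n$, and they
converge to $u$ in $C([0,T'];H^s)$. Thus Proposition \ref{diff} applies to the pairs
$(u,u_n)$ with $M$ independent of $n$. By \eqref{diffest}, $u_n\to u$ in
$C([0,T'];X)$.
\end{proof}

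\section{Proof of Theorem \ref{main}}\label{secmain}

Consider the interval $I=[r-1-\alpha,\,r]$, which is nonempty as $\alpha\ge-1$. Let
$\rho\in I\cap(0,3/2)$. Theorem \ref{unified} applies because $\rho\ge r-1-\alpha$.
Lemma \ref{hardy} applies to every $f\in Z_{s,r}$ because $\rho\le r$. It remains to
choose $\rho$. The equalities of spaces below hold with equivalent norms.

\begin{itemize}
\item If $0<r<3/2+\alpha$, then $I$ meets $(0,1/2)$. For $\rho$ in the intersection,
Lemma \ref{hardy} (i) gives $X_{s,r,\rho}=Z_{s,r}$. This proves part (i).

\item If $1/2<r<5/2+\alpha$, then $I$ meets $(1/2,3/2)$. For $\rho$ in the
intersection, Lemma \ref{hardy} (ii) gives $X_{s,r,\rho}=\dot Z_{s,r}$. This proves
part (iii), where $r\ge3/2+\alpha>1/2$, and the second assertion of part (ii).

\item If $\alpha=-1$ and $r=1/2$, then $I=\{1/2\}$, and Lemma \ref{hardy} (iii) gives
$X_{s,1/2,1/2}=HZ_{s,1/2}$. This proves the first assertion of part (ii). \qed
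\end{itemize}

\end{document}
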